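\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

\theorembodyfont{\normalfont\itshape}
\theoremstyle{change}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{prop}[lemma]{Proposition.}
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{cor}[lemma]{Corollary.}
\theorembodyfont{\normalfont}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}{\bfseries #1}}{\end{numbered}}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\co}{\overline}

\begin{document}

\title{Faithful linear models for categories of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

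\begin{abstract}
The free compact closed category on a finite signature admits a faithful symmetric monoidal functor to a single complex linear category with finite-dimensional hom spaces. The same holds for every finite graphical species in which no nontrivial symmetry of an operation fixes a leg, and this condition is sharp. It follows that every system of equations between string diagrams in finitely many unknowns is equivalent to a finite subsystem.
\end{abstract}

\section{Introduction}

A graphical species, in the sense of Joyal and Kock~\cite{JK}, is a supply of edge colours and vertex types from which graphs with open-ended edges can be assembled. The graphs assembled from a species $F$ are the morphisms of a compact closed category $\D(F)$, in which composition is grafting. When $F$ is a monoidal signature, they are the usual string diagrams, and $\D(F)$ is the free compact closed category on $F$. Graph categories such as that of Borisov and Manin~\cite{BM}, which Kock~\cite{Kock} has reduced to grafting and compression, exist largely in order to be represented: Feynman rules turn vertices into linear operations and grafting into contraction. Can one set of rules, with finite-dimensional spaces of operations, tell all graphs apart?

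Hasegawa, Hofmann and Plotkin~\cite{HHP} proved that any two string diagrams are told apart by some interpretation in finite-dimensional vector spaces, and Selinger~\cite{Sel} extended this to the dagger setting. Their interpretations grow with the diagrams. Together they give a faithful functor only to an infinite product of categories, whose hom spaces are infinite-dimensional, and Selinger asked whether the dimensions can be bounded. Such uniformity is what makes linear representations useful. A finitely generated free monoid embeds in a single matrix algebra, for example, so Hilbert's basis theorem applies to equations between words. For graphs, Boja\'nczyk and Schmude~\cite{BS} pursued this method under a bound on treewidth, and reached a relaxation of isomorphism.

\bigskip

Here we construct a single faithful model, with no restriction on the graphs. A \emph{linear model} of $F$ is a symmetric monoidal functor from $\D(F)$ to a $\C$-linear symmetric monoidal category with finite-dimensional hom spaces. A species is \emph{semiregular} if no nontrivial symmetry of an operation fixes a leg. Monoidal signatures are semiregular, and so are the vertices of ribbon graphs. The main result is the following.

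\bigskip\noindent
\textbf{Theorem~\ref{thm:main}.} \emph{Every finite semiregular graphical species has a faithful linear model.}

\bigskip\noindent
The hypothesis is sharp. Any other species can be enlarged, by operations without symmetries, to a finite one with no faithful linear model (Theorem~\ref{thm:converse}). The main theorem also extends the Ehrenfeucht compactness theorem of Albert--Lawrence~\cite{AL} and Guba~\cite{Guba} from words to graphs:

\bigskip\noindent
\textbf{Corollary~\ref{cor:compact}.} \emph{Over a finite semiregular species, every system of equations between diagrams in finitely many unknowns is equivalent to a finite subsystem.}

\bigskip

We do not settle Selinger's question as he posed it, since the target of our model is not the category of vector spaces. What remains is essentially a matter of growth. For ordinary graphs, Whistler~\cite{Wh} has shown, using Deligne's theorem, that an invariant comes from a super vector space precisely when the associated hom spaces grow at most exponentially with the number of legs. Our construction gives no such bound.

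The proof produces a complete invariant of closed graphs whose connection matrices, in the sense of Freedman, Lov\'asz and Schrijver~\cite{FLS}, all have finite rank. For graphs with a marked flag this follows easily from the finite rank theorem of Godlin, Kotek and Makowsky~\cite{GKM,KM}. The difficulty is that a closed graph has no preferred flag, and that summing over all flags loses information. We therefore compress the graph repeatedly, along cuts of size $1,2,3,\dots$, until a controlled family of flags appears. After $k$ steps, one side of every cut of size $k$ has shrunk to boundedly many vertices. The later steps then cannot spoil finite rank at such cuts, provided they have bounded degree in the data attached to each vertex. Separating the flags within this degree bound is the central step (Proposition~\ref{prop:separate}), and it rests on the connectivity of Cayley graphs.

The analysis of cuts is modelled on the cactus of minimum cuts of Dinitz, Karzanov and Lomonosov~\cite{DKL} and on the use of unbreakable graphs in algorithms, as in~\cite{LRSZ}. Cyclic configurations are handled by an argument of Gr\"unbaum and Moore~\cite{GM}.

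\section{Diagrams and linear models}

\begin{para}{Graphical species.}
A \emph{graphical species} $F$ consists of a set of \emph{colours} with an involution, and, for each finite set $n$, a set $F[n]$ of \emph{operations} whose \emph{legs} are the elements of $n$. Each leg has a colour, and the data are functorial in bijections of finite sets. A \emph{symmetry} of an operation is a permutation of its legs that fixes the operation. The species is \emph{finite} if there are finitely many colours, and finitely many operations up to relabelling of legs.
\end{para}

\begin{para}{Diagrams.}
An \emph{$F$-diagram} is a finite graph with open-ended edges, together with a colour on each oriented edge and an operation at each vertex. Reversing an edge applies the involution, and the legs of the operation at a vertex are its flags, with matching colours. The open ends are the \emph{ports}, and a diagram without ports is \emph{closed}. We allow isolated edges and loops without vertices. A diagram is \emph{ordinary} if each component has at least one vertex and at least one edge.

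The objects of $\D(F)$ are the words in the colours. The morphisms are the isomorphism classes of diagrams whose ports are labelled by the dual of the source and by the target. Composition is grafting, and tensor product is disjoint union. If the ports of $x$ and $y$ have dual colours, we write $x\cup y$ for the closed diagram obtained by grafting them all.
\end{para}

\begin{para}{Finite rank.}
A function $f$ on isomorphism classes of closed diagrams has \emph{finite rank} if, for each list of port colours, the infinite matrix $\big(f(x\cup y)\big)_{x,y}$ has finite rank. Sums and products of functions of finite rank have finite rank.
\end{para}

The next proposition is a form of the universal construction of~\cite{BHMV}.

\begin{prop}\label{prop:reduction}
Suppose that for every finite semiregular species there is a function $g$ on closed ordinary diagrams, with values in a countable subfield of $\C$, such that
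\begin{itemize}
\item[(i)] $g$ vanishes on disconnected diagrams and separates connected ones;
\item[(ii)] the matrices $\big(g(x\cup y)\big)$, with $x$ and $y$ ordinary, have finite rank.
\end{itemize}
Then every finite semiregular species $F$ has a faithful linear model.
\end{prop}

\begin{proof}
Enlarge $F$ to $F^+$ by adjoining, for each colour, a univalent \emph{cap} and a bivalent \emph{bead} without symmetries, and take $g$ for $F^+$. Only finitely many connected closed diagrams fail to be ordinary. Extend $g$ to them by new, algebraically independent values. Let $w$ be transcendental over the field generated by all the values, and put
$$f(G)=\prod_{C}\big(w+g(C)\big),$$
the product being over the components of $G$. Then $f$ is multiplicative, and it is injective by unique factorisation.

To see that $f$ has finite rank, sort the diagrams $x$ into finitely many classes, according to which ports share a component and which of those components are isolated edges. Do the same for $y$, and fix a class for each. Then $f(x\cup y)$ is the product of a function of $x$, a function of $y$, and a fixed number of factors $w+g(C)$. Each $C$ is either a fixed vertexless loop, or is $x'\cup y'$ for ordinary diagrams $x'$ and $y'$ obtained from $x$ and $y$ in a fixed way. So (ii) applies.

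Let $\A$ be the linearisation of $\D(F^+)$, modulo the linear combinations $\xi$ with $f(\xi\cup y)=0$ for all $y$. These form a tensor ideal, and the hom spaces of $\A$ are finite-dimensional because $f$ has finite rank. Given a list of ports, let $y$ attach to the $i$th port a chain of $i$ beads followed by a cap. An $F$-diagram $x$ can be recovered from $x\cup y$, hence from $f(x\cup y)$. Thus $\D(F)\to\A$ is faithful.
\end{proof}

From now until the end of Section~\ref{sec:invariant}, we fix a finite semiregular species and a bound $\Delta\ge1$ on the valences of its operations.

\section{Rigid graphs and definable sums}

\begin{para}{Rigid graphs.}
We now present a graph by its vertices, its flags, and an involution on the flags, whose fixpoints are called legs. Every vertex is to have a flag. The graph is \emph{rigid} if each flag $h$ is equipped with a label from a fixed finite set, and with a linear order $\le_h$, beginning with $h$, on the flags at its vertex.

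An ordinary diagram defines a rigid graph. For each isomorphism class of operations with a marked leg, choose a representative, and order its legs beginning with the marked one. By semiregularity, the operation at a vertex, marked at $h$, is \emph{uniquely} isomorphic to a representative. This defines the label and the order for $h$. Two closed ordinary diagrams are isomorphic if and only if their rigid graphs are.
\end{para}

\begin{para}{Numbering and shape.}\label{numbering}
Let $P$ be a connected rigid graph and $\rho$ a flag, called the \emph{root}. Consider the paths without repeated vertices that start at the vertex of $\rho$. Each vertex of such a path is entered through a flag, taken to be $\rho$ for the first vertex. Order the paths lexicographically. That is, a path precedes its extensions, and if two paths first diverge at a vertex entered through $h$, we compare the outgoing flags by $\le_h$.

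The \emph{base flag} of a vertex is the flag through which the least path to it enters. Order the vertices by their least paths, and the flags at each vertex by the order of the base flag. This gives each flag $h$ a number $r(h)\in\{0,1,2,\dots\}$. In particular, automorphisms of $P$ act freely on flags.

The \emph{shape} of $(P,\rho)$ is the rigid graph transported to these numbers. It is a complete invariant of $(P,\rho)$. The involution, the labels and the orders are given by finitely many relations $R$, which we regard as ternary by repeating arguments. A \emph{statement} $R(i,j,l)$ is true if flags with these numbers exist and satisfy $R$. Two different shapes disagree on some statement.
\end{para}

\begin{para}{Compressions.}
Let $G$ be a closed connected rigid graph, and $\PP$ a partition of its vertices into at least two connected parts. Each part $P$ is a rigid graph with legs. Contracting each part, with all its inner edges, gives a graph $G/\PP$; this is a compression in the sense of~\cite{Kock}. The flags of $G/\PP$ are the legs of the parts. We make it rigid by giving all flags the same label, and letting $\le_h$ be the order of the legs of $P$ in the numbering of $(P,h)$.
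\end{para}

\begin{para}{Definable sums.}\label{definable}
We use monadic second-order formulas, whose variables denote flags and sets of flags, and whose atomic relations are those of~\ref{numbering}. Paths and sets of vertices are coded as sets of flags. Such formulas express connectedness, fixed bounds on the size of a set, and the order of the flags in~\ref{numbering}. So if $\PP$ is definable from some parameters, then so is $G/\PP$.

A \emph{definable sum} is a function of a rigid graph and a list $Z$ of sets of flags which is a $\C$-linear combination of expressions
$$\sum_{Y\,:\,\theta(Y,Z)} z_1^{|Y_1|}\cdots z_m^{|Y_m|},$$
with $\theta$ a formula and $z_i\in\C^\times$. Definable sums are closed under products and under summation over parameters, and they include the truth values of formulas. If valences are bounded, an exponent may also count vertices, by giving each flag of a $d$-valent vertex the factor $z^{1/d}$.

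We need the Feferman--Vaught theorem in the following form (see~\cite{KM}). \emph{Given $k$ and finitely many formulas, the graphs with $k$ numbered legs and with parameter sets fall into finitely many types, so that the truth of these formulas in $x\cup y$ depends only on the types of $x$ and $y$, each taken with its share of the parameters.} Grouping terms by type shows that every definable sum, evaluated on $x\cup y$, has the form
\begin{equation}\label{eq:split}
\sum_{l=1}^N a_l(x,Z\cap x)\,a'_l(y,Z\cap y),
\end{equation}
where $N$ depends only on the sum and on $k$. This is the finite rank theorem of~\cite{GKM}.
\end{para}

\section{Small cuts}

\begin{para}{Solid graphs.}\label{constants}
Put $s_1=0$, and for $c\ge1$ define
\begin{gather*}
\Delta_c=\max(\Delta,c),\qquad \beta_c=2c(\Delta_c+1)^{4s_c},\qquad s_{c+1}=\beta_c+2s_c+1,\\
N_c=15000\,s_{c+1},\qquad b_c=2c\,\Delta_cN_c\,4^{\Delta_c\beta_c}.
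\end{gather*}
For a set $X$ of vertices, write $\co X$ for its complement, $\partial X$ for the set of edges leaving it, and $\kappa(X)=|\partial X|$. A closed connected graph is \emph{$c$-solid} if $\kappa(X)<c$ implies $|X|\le s_c$ or $|\co X|\le s_c$. Every closed connected graph is $1$-solid.

In this section $G$ is $c$-solid, has valences at most $\Delta_c$, and has $n>N_c$ vertices. We abbreviate $s=s_c$, $\beta=\beta_c$ and $L=s_{c+1}$. At most $\beta$ vertices lie within distance $4s$ of the endpoints of any $c$ given edges.

A set $X$ is \emph{tight} if $\kappa(X)=c$ and $|X|,|\co X|>s$. It is \emph{linked} if, whenever $X=X_1\sqcup X_2$, the number of edges between $X_1$ and $X_2$ is at least the smaller of the numbers of legs of $X$ on $X_1$ and on $X_2$.
\end{para}

\begin{lemma}\label{lem:uncross}
(i) If $X$ and $Y$ are tight, and $X\cap Y$ and $\co X\cap\co Y$ have more than $s$ vertices each, then $X\cap Y$ and $X\cup Y$ are tight, and no edge joins $X\setminus Y$ to $Y\setminus X$.

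(ii) A tight set with more than $2s$ vertices is linked and connected.
\end{lemma}

\begin{proof}
(i) If $e$ edges join $X\setminus Y$ to $Y\setminus X$, then
$$\kappa(X\cap Y)+\kappa(X\cup Y)+2e=\kappa(X)+\kappa(Y)=2c,$$
and the first two terms are at least $c$ each.

(ii) If $X=X_1\sqcup X_2$ violates linkedness, then $\kappa(X_1),\kappa(X_2)<c$, so $|X|\le2s$. If no edge joins $X_1$ to $X_2$, linkedness shows that one of them has no boundary at all. That one is empty, since $G$ is connected.
\end{proof}

\begin{para}{Three types of graph.}
A tight set is \emph{balanced} if it and its complement have at least $n/3$ vertices. Two tight sets $X,Y$ \emph{cross} if the four sets $X\cap Y$, $X\setminus Y$, $\co X\cap\co Y$, $Y\setminus X$ have more than $2s$ vertices each. A tight set is \emph{uncrossed} if no tight set crosses it. We say that $G$ is
\begin{itemize}
\item of \emph{star type} if it has no balanced set;
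\item of \emph{dumbbell type} if it has a balanced set, and an uncrossed set $X$ with $|X|,|\co X|\ge n/24$;
\item of \emph{ring type} otherwise.
\end{itemize}
\end{para}

\begin{para}{The partition defined by a tight set.}
For a tight set $M$, let $\FF(M)$ consist of the tight sets $X$ with $|X|,|\co X|>L$ such that either $X\subset M$, or $|X\cap M|\le s$ and $\co X\not\subset M$. Put $\FF(\emptyset)=\emptyset$. From each maximal member of $\FF(M)$, remove the vertices that lie in another maximal member. The nonempty sets so obtained, with all remaining vertices as singletons, form a partition $\PP(M)$.

A tight or empty set $M$ is \emph{admissible} if $\PP(M)$ has at least two parts, each part is a singleton or a connected linked set with $c$ legs, and $G/\PP(M)$ is $(c+1)$-solid. The partition and the condition are both definable from $M$.
\end{para}

\begin{lemma}\label{lem:star}
Let $G$ be of star type. Let $a$ be the largest size of a tight set in the range $L<a<n/3$, or $a=0$ if there is none. All tight or empty sets $M$ of size $a$ are admissible, and they define the same partition.
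\end{lemma}

\begin{proof}
Let $\FF$ be the family of tight sets with $L<|X|<n/3$. If two members share more than $s$ vertices, their union is tight by Lemma~\ref{lem:uncross}. It is not balanced, so it belongs to $\FF$.

We claim that $\FF(M)=\FF$. This is clear for $a=0$, so let $a>0$. A member of $\FF$ meeting $M$ in more than $s$ vertices lies in $M$, by maximality of $a$. Hence $\FF\subset\FF(M)$. Now let $X\notin\FF$ be tight with $|X|,|\co X|>L$. Then $\co X\in\FF$ and $X\not\subset M$. If $|X\cap M|\le s$, then $|\co X\cap M|>s$, so $\co X\subset M$. Thus $X\notin\FF(M)$.

The maximal members $M_i$ of $\FF$ are connected and pairwise share at most $s$ vertices. So each vertex of $M_i\cap M_j$, for $i\ne j$, is within distance $s$ of an endpoint of $\partial M_i$. The part $P_i$ obtained from $M_i$ therefore omits at most $\beta$ vertices, and $|P_i|>2s$. Remove the other $M_j$ from $M_i$ one at a time. Lemma~\ref{lem:uncross}(i), applied to the current set and $\co{M_j}$, shows that it stays tight. So $P_i$ is tight, connected and linked. All parts have fewer than $n/3$ vertices.

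Finally, let $X$ be a union of parts with $\kappa(X)\le c$ and $|X|\le n/2$. Either $|X|\le L$, or $X\in\FF$. In the second case $X$ lies in some $M_i$, and so consists of at most $\beta+1\le L$ parts. Hence the quotient is $(c+1)$-solid.
\end{proof}

\begin{lemma}\label{lem:dumbbell}
If $n/24\le a\le n/2$, there are at most $24\cdot2^\beta$ uncrossed sets of size $a$.
\end{lemma}

\begin{proof}
Two such sets $X,Y$ do not cross, and $|X\cap Y|\le|\co X\cap\co Y|$. So either $|X\cap Y|\le2s$, or the symmetric difference $X\triangle Y$ has at most $4s$ vertices. There cannot be $25$ sets which are pairwise in the first relation, since their union would have at least $25n/24-600s>n$ vertices.

Suppose that $|X\triangle Y|\le4s$. If a component $Z$ of $X\triangle Y$ contained no endpoint of $\partial X$, then $\kappa(Y\triangle Z)=c-\kappa(Z)<c$, contradicting solidity. So $X\triangle Y$ lies within distance $4s$ of the endpoints of $\partial X$. Given $X$, this leaves at most $2^\beta$ possibilities for $Y$.
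\end{proof}

\begin{para}{Rings.}
A \emph{ring} is a cyclically ordered partition of the vertices into at least four parts, each of size greater than $2s$, with exactly $c/2$ edges between any two consecutive parts and no other edges between parts. An \emph{arc} is a nonempty proper union of consecutive parts. Arcs are tight.

The edges oriented from one part to the next form an integral $1$-cochain. These cochains differ by coboundaries, so a ring has a \emph{class} in $H^1(G;\Z)$. Reversing the ring changes the sign of the class.

If $X$ and $Y$ cross, then $(X\cap Y,\,X\setminus Y,\,\co X\cap\co Y,\,Y\setminus X)$ is a ring. Indeed, by Lemma~\ref{lem:uncross}(i), the four sets are tight and opposite ones are not adjacent. Together with $\kappa(X)=c$, this forces all four edge counts to be $c/2$. We write $\varphi(X,Y)$ for the class of this ring. Note that $\varphi(X,\co Y)=-\varphi(X,Y)$.
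\end{para}

\begin{lemma}\label{lem:halves}
Let a tight set $X$ be the disjoint union of tight sets $X_1,X_2$, each of size greater than $2s$. The unordered partition of $\partial X$ into the edges at $X_1$ and the edges at $X_2$ depends only on $X$. In particular, if $X$ is an arc with at least two parts in each of two rings, then their classes agree up to sign.
\end{lemma}

\begin{proof}
Whenever $X$ is a disjoint union of two tight sets, each of them carries $c/2$ edges of $\partial X$. Let $X=X_1'\sqcup X_2'$ be a second decomposition. After renumbering, $X_1\cap X_1'$ and $X_2\cap X_2'$ both have more than $s$ vertices. By Lemma~\ref{lem:uncross}(i), the sets $X_1\cap X_1'$ and $X_2\cup X_2'$ are tight, and they partition $X$. So $X_1\cap X_1'$ carries $c/2$ edges of $\partial X$, which must be all those carried by $X_1$ and all those carried by $X_1'$.

For the last assertion, split off the first part of the arc. The edges of $\partial X$ at that part represent the class.
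\end{proof}

\begin{lemma}\label{lem:ring}
If $G$ is of ring type, the classes $\varphi(X,Y)$ with $X$ balanced all agree up to sign, and there is at least one.
\end{lemma}

\begin{proof}
There is a balanced set, and it is crossed, so it defines a ring with four parts. Suppose that some part $A$ has at least $n/24$ vertices. Then $A$ is crossed, which gives a second ring $(B_1,B_2,B_3,B_4)$ with $A=B_1\cup B_2$. By Lemma~\ref{lem:halves}, applied to $\co A$, both rings divide $\partial A$ in the same way. So replacing $A$ by $B_1$ and $B_2$, in a suitable order, refines the first ring. Repeating this, we reach a ring whose parts all have fewer than $n/24$ vertices.

Let $X$ be any balanced set. Cut this fine ring into two arcs, each with at least $n/12$ vertices of $X$. If both contain at least $n/12$ vertices of $\co X$, let $W$ be one of them. Otherwise one of them contains more than $n/4$ vertices of $\co X$. Cut it into two arcs, each with at least $n/12$ vertices of $\co X$, and let $W$ be one that has at least $n/24$ vertices of $X$.

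In both cases $W$ crosses $X$ and consists of at least two parts. Lemma~\ref{lem:halves}, applied to $W$, shows that $\varphi(X,W)$ is the class of the fine ring up to sign. Applied to $X$, it shows that $\varphi(X,Y)=\pm\varphi(X,W)$ for every $Y$ crossing $X$.
\end{proof}

\begin{para}{Interfaces.}\label{interfaces}
An \emph{interface} for the class $\varphi$ of a ring is a set of $c/2$ edges, each with an orientation, whose cochain represents $\varphi$. We identify an oriented edge with its initial flag. Two interfaces satisfy $\alpha'-\alpha=\delta\eta$ for a unique integer function $\eta$ on the vertices with minimum $0$. Its values are at most $c$. Put
$$d(\alpha,\alpha')=\sum_v\eta(v).$$
Then $d(\alpha,\alpha')+d(\alpha',\alpha'')\equiv d(\alpha,\alpha'')$ modulo $n$.
\end{para}

\begin{lemma}\label{lem:fibre}
Let $\varphi=\varphi(X,Y)$ with $X$ balanced. For each interface $\alpha$, there are at most $4^{\Delta_c\beta}$ interfaces $\alpha'$ with $d(\alpha,\alpha')\equiv0$ modulo $n$.
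\end{lemma}

\begin{proof}
For an integer function $\eta$, the $\ell^1$-norm of its coboundary is
$$\|\delta\eta\|=\sum_j\kappa(\{\eta>j\}).$$
If every term is less than $c$, solidity shows that $\eta$ is constant outside a set of at most $2s$ vertices. This is the case if $\|\delta\eta\|<c$. It is also the case if $\|\delta\eta\|\le c$ and $\max\eta-\min\eta\ge2$, because there are then at least two nonzero terms.

It follows that no representative of $\varphi$ has norm less than $c/2$. Otherwise, compare it with the two interfaces that bound $X$. The characteristic function of $X$ would then be constant outside $4s$ vertices, which is false.

Now let $\alpha'-\alpha=\delta\eta$ with $\sum\eta\equiv0$ modulo $n$. This congruence excludes $\max\eta-\min\eta=1$. So, after subtracting a constant, the support $Z$ of $\eta$ has at most $2s$ vertices. Every component $Z_0$ of $Z$ contains an endpoint of $\alpha$, since otherwise $\alpha'-\delta(\eta|_{Z_0})$ would have norm less than $c/2$. Hence every edge of $\alpha'$ is incident with one of at most $\beta$ vertices determined by $\alpha$. There are at most $2\Delta_c\beta$ such oriented edges.
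\end{proof}

\section{Towers of compressions}

\begin{para}{Towers and weights.}\label{weights}
A \emph{tower} of height $c$ is a sequence of compressions
$$G_1\to G_2\to\dots\to G_c$$
of closed connected rigid graphs, in which $G_j$ has valences at most $\Delta_j$. We attach \emph{weights} $v_i(h)$ to the flags of $G_j$, recursively in $j$. The flags of $G_1$ have no weights.

Let $P$ be a connected subgraph of $G_j$ with root $\rho$. A \emph{probe} is a list $\pi=(\pi_1,\dots,\pi_m)$, with $0\le m\le b_j$, each entry of which is one of the relations $R$ of~\ref{numbering} or the index of a weight. A \emph{placement} of $\pi$ assigns three flags $h_{p1},h_{p2},h_{p3}$ of $P$ to each entry $\pi_p$. For a relation, they must satisfy it. For an index, the three must coincide, and the flags assigned to different index entries must lie at different vertices. With new variables $z=(z_\pi,z_{pl})$, define
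$$Q_j(P,\rho)=\sum_\pi z_\pi\sum_{\text{placements}}\ \prod_{p,l}z_{pl}^{\,r(h_{pl})}\prod_{\pi_p\text{ an index}}v_{\pi_p}(h_{p1}).$$
Take $b_j+1$ further copies $z^{(i)}$ of these variables. If a flag $h$ of $G_{j+1}$ is a leg of the part $P$, its weight $v_i(h)$ is $Q_j(P,h)$ with $z$ replaced by $z^{(i)}$.

Let $K_j$ be the field generated over $\Q$ by the variables used in the weights of $G_1,\dots,G_j$, so that $Q_j\in K_j[z]$. Two properties are immediate from the definition.
\begin{itemize}
\item[(Q1)] $Q_j$ has degree at most $1$ in the weights at any one vertex.
\item[(Q2)] Consider a product of at most $b_j$ factors. Each factor is the truth value of a statement, or of its negation, or is a $K_j$-linear form in the weights of the flag with a given number. Declare the product to be zero unless the flags in the factors of the last kind exist and lie at different vertices. Then the product is a $K_j$-linear function of $Q_j(P,\rho)$.
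\end{itemize}
\end{para}

For the next lemma we use the theorem of Mader and Watkins \cite[Theorem~3.4.2]{GR}: a finite connected vertex-transitive graph of valence $m$ cannot be disconnected by removing fewer than $\frac23(m+1)$ vertices.

\begin{lemma}\label{lem:cayley}
Let a group $\Gamma$ act freely on a finite set, let $\psi$ be a function on that set, and let $1\in T\subset\Gamma$. Suppose that $\psi(\gamma h)=\psi(h)$ for all $\gamma\in T$ and all $h$ outside a subset $S$. If $S$ meets every orbit in fewer than $\frac23|T|$ points, then this equation holds for all $h$.
\end{lemma}

\begin{proof}
Join $h$ to $\gamma h$ for each $\gamma\in T\setminus\{1\}$. The components of the resulting graph are Cayley graphs of valence at least $|T|-1$. They remain connected when $S$ is removed, so $\psi$ is constant on what remains of each. For $h\in S$ there is $\gamma\in T$ with $\gamma^{-1}h\notin S$, and then $\psi(h)=\psi(\gamma^{-1}h)$. So $\psi$ is constant on components.
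\end{proof}

\begin{prop}\label{prop:separate}
Let $(G_j)$ and $(G'_j)$ be towers of height $c$. Let $\Omega$ and $\Omega'$ be multisets of flags of $G_c$ and $G'_c$, with $\Omega$ nonempty and $|\Omega|+|\Omega'|\le b_c$. If
$$\sum_{\rho\in\Omega}Q_c(G_c,\rho)=\sum_{\rho\in\Omega'}Q_c(G'_c,\rho),$$
then $G_1\cong G'_1$.
\end{prop}

\begin{proof}
We organise a tower as a tree of \emph{nodes}. There is one node of depth $0$, and its \emph{content} is $G_c$. For $1\le e<c$, the nodes of depth $e$ are the vertices of $G_{c+1-e}$. The content of such a node is the part of $G_{c-e}$ that was contracted to it. If $e<c-1$, the children of a node of depth $e$ are the vertices of its content.

A root $\rho$ of $G_c$ gives every node a base flag. The top node gets $\rho$, and the children of a node get their base flags from the numbering of its content, rooted at its own base flag. So each node acquires a shape, namely that of its rooted content. It also acquires an \emph{address}, the sequence of the numbers of the base flags on the way down to it.

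Two roots, possibly in different towers, give the same shapes at all addresses of depth less than $e$ if and only if the truncated towers beginning at level $c+1-e$ are isomorphic, with root going to root. Indeed, the isomorphisms between contents fit together, because they preserve the order of the legs from the base flag. Call two roots \emph{equivalent} if they give the same shapes at all addresses. Equivalent roots have the same polynomial $Q_c$, and their towers have isomorphic bottom graphs.

Fix $\rho_0\in\Omega$. Let $A$ be a set of representatives for the classes occurring in $\Omega\cup\Omega'$, other than the class of $\rho_0$. A \emph{witness} for $\rho\in A$ is an address at which $\rho$ and $\rho_0$ give different shapes, although they give the same shapes at all its ancestors. Every $\rho\in A$ has a witness. For a nonempty address $a$ of $\rho_0$, let $\val(a)$ be the valence of its node.

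\smallskip
\emph{Step 1. Let $\mathcal S$ be a set of nonempty addresses of $\rho_0$. At most $3\sum_{a\in\mathcal S}\val(a)$ members of $A$ have all their witnesses at or below $\mathcal S$.}

We may assume that no member of $\mathcal S$ is below another. Let $T$ be the set of such roots in one of the two towers. We show that $|T|\le\frac32\sum\val(a)$. This is clear if $|T|\le1$, so let $|T|\ge2$.

All members of $T$ give the same shapes as $\rho_0$ at the addresses which are not at or below $\mathcal S$. Let $e\ge1$ be the least depth at which two members of $T$ disagree. Let $H$ be the graph in this tower whose vertices are the nodes of depth $e$, and let $\Gamma$ be the automorphism group of the truncated tower beginning with $H$. It acts freely on the flags of $H$. Fix $\rho_1\in T$. Each $\rho\in T$ is $\gamma\rho_1$ for a unique $\gamma\in\Gamma$, so we may regard $T$ as a subset of $\Gamma$ containing $1$.

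For a flag $h$ of $H$, let $\psi(h)$ be the shape of the content of its vertex, rooted at $h$. Let $S$ consist of the flags at those vertices of $H$ whose address, with respect to $\rho_1$, is at or below $\mathcal S$. If $h\notin S$ and $\gamma\in T$, the vertices of $h$ and $\gamma h$ have isomorphic contents, by an isomorphism matching the base flags. This isomorphism agrees with $\gamma$ on the legs, since both preserve their order. Hence $\psi(\gamma h)=\psi(h)$. By the choice of $e$, this equation fails for some $h$ and some $\gamma\in T$. So by Lemma~\ref{lem:cayley}, some orbit has at least $\frac23|T|$ points in $S$.

Consider a node of depth at most $e$ whose address $a$ lies in $\mathcal S$. It has valence $\val(a)$, since its parent has the same shape as for $\rho_0$. Its stabiliser in $\Gamma$ acts freely on its flags, and so has order at most $\val(a)$. Therefore each orbit has at most $\val(a)$ flags at the vertices of $H$ lying in this node. Summing over $\mathcal S$ gives the bound.

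\smallskip
\emph{Step 2. One can choose a witness for each $\rho\in A$ so that at most $3\val(a)$ roots have their chosen witness at or below any nonempty address $a$.}

Form a network with an arrow of capacity $1$ from a source to each $\rho\in A$, arrows of infinite capacity from $\rho$ to its witnesses, and an arrow of capacity $3\val(a)$ from each nonempty address $a$ to its parent. The sink is the empty address. A cut of finite capacity consists of some arrows out of the source, and the arrows out of some set $\mathcal S$ of addresses. A root whose own arrow is not cut has all its witnesses at or below $\mathcal S$. By Step~1, the capacity of the cut is at least $|A|$. An integral maximum flow gives the required choice.

\smallskip
\emph{Step 3.} Let $A(a)$ be the set of roots whose chosen witness is at or below $a$. If the content at $a$ lies at level $j$, then $|A(a)|\le b_j$. For the empty address this is the hypothesis, and for the others it follows from $3\Delta_{j+1}\le b_j$. Write $Q(a,\rho)$ for the polynomial $Q_j$ of the rooted content at address $a$ with respect to $\rho$. We prove by induction on $j$ that
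\begin{equation}\label{eq:span}
Q(a,\rho_0)\notin\operatorname{span}_{K_j}\{Q(a,\rho):\rho\in A(a)\}.
\end{equation}

Recall that if polynomials $q_1,\dots,q_m\in K[z]$ are linearly independent over $K$, then $\det\big(q_p(z^{(i)})\big)_{p,i\le m}\ne0$. Apply this to \eqref{eq:span} for a child $a'$ of $a$, using $Q(a',\rho_0)$ and a basis of the span. There are at most $b_{j-1}+1$ such polynomials. We obtain a $K_j$-linear form in the weights at the base flag of $a'$, which is nonzero for $\rho_0$ and zero for all $\rho\in A(a')$.

Multiply these forms, over the children $a'$ with $A(a')$ nonempty. For each $\rho$ whose chosen witness is $a$ itself, include one more factor: a statement, or its negation, which is true for $\rho_0$ and false for $\rho$. The product has at most $|A(a)|$ factors. It is nonzero for $\rho_0$ and zero for every $\rho\in A(a)$. By (Q2), this proves \eqref{eq:span}.

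\smallskip
At the empty address we obtain a linear function which is nonzero on $Q_c(G_c,\rho_0)$ and vanishes for all the other classes in $\Omega\cup\Omega'$. It is nonzero on the sum over $\Omega$, hence also on the sum over $\Omega'$. So some root in $\Omega'$ is equivalent to $\rho_0$.
\end{proof}

\section{The invariant and the main theorem}\label{sec:invariant}

The following lemma is due to Gr\"unbaum and Moore~\cite{GM}, who have $6$ in place of $9$. We include the short proof of this weaker form.

\begin{lemma}\label{lem:correlation}
Let $\Phi$ and $\Phi'$ be functions from $\Z/n$ to a polynomial ring over $\Q$. Suppose that the correlations $\sum_x\Phi(x+d_1)\cdots\Phi(x+d_m)$ agree with those of $\Phi'$ for all $m\le9$ and all $d_1,\dots,d_m$. Then $\Phi'$ is a translate of $\Phi$.
\end{lemma}

\begin{proof}
It is enough to treat rational values. Indeed, some translation then works at each rational point, and finitely many proper subvarieties cannot contain all rational points.

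The Fourier transforms satisfy $\prod\hat\Phi(\xi_i)=\prod\hat\Phi'(\xi_i)$ whenever $\xi_1+\dots+\xi_m=0$ and $m\le9$. By the case $m=2$, they have the same support $S$. On $S$ put $u=\hat\Phi'/\hat\Phi$. Then $u(-\xi)=u(\xi)^{-1}$, and $\prod u(\xi_i)=1$ for every relation of length at most $9$ in $S$.

Let $C$ be the subgroup generated by an element of $S$. By Galois conjugation, all generators of $C$ lie in $S$. By the Chinese remainder theorem, every element of $C$ is a sum of two or three generators $\xi_i$. Send it to $\prod u(\xi_i)$. The relations of length at most $9$ show that this is a well-defined character of $C$, that it agrees with $u$ on generators, and that two such characters agree where both are defined. For each prime, the primary parts of the groups $C$ are totally ordered by inclusion. So the characters have a common extension to $\Z/n$, and this extension gives the translation.
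\end{proof}

\begin{para}{Definition of the invariant.}
Let $G_c$ be the top of a tower. Suppose that it is $c$-solid and has $n$ vertices, and write $Q(\rho)=Q_c(G_c,\rho)$. We define a polynomial $g_c(G_c)$. The variables $t,u,u_i,e_m,y_l$ below are taken afresh for each $c$, as are those in~\ref{weights}.

If $n\le N_c$, put
$$g_c(G_c)=u_0t^n+u_1\sum_\rho Q(\rho),$$
where the sum is over all flags. Now let $n>N_c$. For an interface $\alpha$, put $q(\alpha)=\sum_{\rho\in\alpha}Q(\rho)$. For the class $\varphi$ of a ring, put
$$E(\varphi)=\sum_{m=1}^9e_m\sum_{\alpha_1,\dots,\alpha_m}\ \prod_{l=1}^m y_l^{\,d(\alpha_1,\alpha_l)}q(\alpha_l),$$
where the $\alpha_l$ run over the interfaces for $\varphi$. Then define
\begin{align*}
g_c(G_c)={}&u_0t^n+u_2\sum_{X\text{ tight}}t^{|X|}
+u_3\sum_{X\text{ uncrossed}}t^{|X|}\sum_{\rho\text{ a leg of }X}Q(\rho)\\
&+\sum_{i=0}^2u_{4+i}\sum_{X,Y\text{ crossing}}t^{|X|}E(\varphi(X,Y))^i\\
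&+u\sum_{M\text{ admissible}}t^{|M|}\,g_{c+1}\big(G_c/\PP(M)\big).
\end{align*}
The recursion terminates, because compression does not increase $n$, while $N_c$ tends to infinity.

Put $g=g_1$ on connected graphs and $g=0$ on the others. We give the countably many variables algebraically independent complex values. Equality of values is then equality of polynomials.

By (Q1) and induction, $g_c(G_c)$ is a polynomial in the weights of $G_c$, with coefficients depending only on the rigid graph $G_c$, and
\begin{equation}\label{eq:degree}
\text{its degree in the weights at any one vertex is at most }18.
\end{equation}
It is essential that this bound does not depend on $c$.
\end{para}

\begin{prop}\label{prop:complete}
If closed connected rigid graphs $G$ and $G'$ satisfy $g(G)=g(G')$, then $G\cong G'$.
\end{prop}

\begin{proof}
Suppose that we have towers on $G$ and $G'$ with $c$-solid tops and $g_c(G_c)=g_c(G'_c)$. This holds for $c=1$. The coefficient of $u_0$ shows that both tops have the same number $n$ of vertices. If $n\le N_c$, apply Proposition~\ref{prop:separate} to the coefficient of $u_1$. Otherwise the coefficients of $u_2$ and $u_3$ show that the two tops have the same type. (For $u_3$, note that the empty probe contributes a fixed term to every $Q(\rho)$, so there is no cancellation.)

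In star type, the number $a$ of Lemma~\ref{lem:star} is the same for both tops, and so is the number of sets $M$ of size $a$. By that lemma, the coefficient of $ut^a$ is this number times the value of $g_{c+1}$ on a single compression. So we can extend both towers by one step. This happens only finitely often.

In dumbbell type, choose the size $a$ of an uncrossed set with $n/24\le a\le n/2$. By Lemma~\ref{lem:dumbbell}, the coefficient of $u_3t^a$ is, for each top, a nonempty sum of at most $24c\,2^{\beta_c}\le b_c/2$ terms $Q(\rho)$. Proposition~\ref{prop:separate} applies.

In ring type, choose the size $a$ of a balanced set. By Lemma~\ref{lem:ring}, the crossing pairs with $|X|=a$ have classes $\pm\varphi$. The two signs occur equally often, as is seen by complementing $Y$. So the coefficients of $u_4t^a$, $u_5t^a$ and $u_6t^a$ determine the sum of $E(\varphi)$ and $E(-\varphi)$ and the sum of their squares. Hence $E(\varphi)=E(\varphi')$ for a suitable class $\varphi'$ of the same kind in $G'_c$.

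Fix an interface $\alpha_0$ for $\varphi$, and for $x\in\Z/n$ put
$$\Phi(x)=\sum_{\alpha\,:\,d(\alpha_0,\alpha)\equiv x}q(\alpha).$$
Define $\Phi'$ likewise. Reducing the exponents of the $y_l$ in $E(\varphi)$ modulo $n$ gives the correlations of $\Phi$ of order at most $9$. By Lemma~\ref{lem:correlation}, $\Phi(0)=\Phi'(x)$ for some $x$. By Lemma~\ref{lem:fibre}, each side is a sum of at most $c\,4^{\Delta_c\beta_c}\le b_c/2$ terms $Q(\rho)$, and the left-hand sum is nonempty. Proposition~\ref{prop:separate} applies once more.
\end{proof}

\begin{prop}\label{prop:rank}
For each $k$, the matrix $\big(g(x\cup y)\big)$, indexed by rigid graphs with $k$ numbered legs, has finite rank.
\end{prop}

\begin{proof}
The case $k=0$ is trivial. Let $k\ge1$ and $G=x\cup y$. A sequence of admissible sets $M_1,\dots,M_{j-1}$ determines a tower of height $j$, all of whose graphs are definable in $G$ from these parameters. By induction, its weights are definable sums, with the flag as a further parameter. So are all the terms of $g_j$ other than the recursive one. For $E$, this uses the fact that the functions $\eta$ of~\ref{interfaces} are described by $c$ level sets. Unfolding the recursion $k$ times therefore gives
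$$g(G)=(\text{a definable sum})+\sum_{M_1,\dots,M_k}\omega(M_1,\dots,M_k)\,g_{k+1}(G_{k+1}).$$
Here $\omega$ is a definable sum, which vanishes unless $G$ is connected and the $M_j$ define a tower reached by the recursion. The first term has finite rank by \eqref{eq:split}.

Put $B=s_{k+1}+k$. We claim that, in each such tower, $x$ or $y$ meets at most $B$ of the vertices of $G_{k+1}$, regarded as sets of vertices of $G$.

Let $X_1$ be the vertex set of $x$, so that $\kappa(X_1)\le k$. Suppose that $X_j$ is a set of vertices of $G_j$ with $\kappa(X_j)\le k$. If it divides a part $P$ in two, move the portion that carries fewer legs of $P$ to the other side of the cut. Since $P$ is linked, this does not increase $\kappa$. Doing this for each part gives a set $X_{j+1}$ of vertices of $G_{j+1}$ with $\kappa(X_{j+1})\le k$. As $G_{k+1}$ is $(k+1)$-solid, $X_{k+1}$ or its complement has at most $s_{k+1}$ vertices. Vertices lying wholly in $x$ belong to $X_{k+1}$, and those lying wholly in $y$ belong to its complement. At most $k$ vertices meet both, since each of them is connected and so contains a grafted edge. This proves the claim.

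Divide the sum into the terms in which $x$ meets at most $B$ vertices, and the remaining terms, in which $y$ does. The division is definable, with the set of flags of $x$ as a parameter, and the two halves are treated alike. In the first half, let $h_1,\dots,h_m$ list the flags of $G_{k+1}$ at the vertices that meet $x$. Then $m\le B\Delta_{k+1}$. We fix $m$, regard the $h_i$ as further parameters, and sum over all listings with the factor $1/m!$.

Every other flag of $G_{k+1}$ lies in $y$. Take types, as in~\ref{definable}, for the formulas defining the tower. Every relation in the tower between flags of $y$ and the flags $h_i$ is determined by the following data: $y$, its share of the parameters, and the type of $x$ with its share. Hence these data determine the rigid graph $G_{k+1}$ with its marked flags $h_i$. They also determine the weights at the vertices lying wholly in $y$, because a weight depends only on the portion of the tower inside its vertex. By \eqref{eq:degree},
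$$g_{k+1}(G_{k+1})=\sum_\mu C_\mu\,\mu,$$
where $\mu$ runs over the finitely many monomials of degree at most $18B$ in the weights of $h_1,\dots,h_m$, and $C_\mu$ depends only on the data just listed.

The product of $\mu$ with $\omega$, and with the truth value of our conditions on the parameters, is a definable sum. So it has the form \eqref{eq:split}. After fixing the type of $x$, each term is therefore a sum of boundedly many products of a function of $x$ and its share of the parameters with a function of $y$ and its share. Summing over the two shares, and over the finitely many types, gives a matrix of finite rank.
\end{proof}

\begin{theorem}\label{thm:main}
Every finite semiregular graphical species has a faithful linear model. In particular, the free compact closed category on a finite signature admits a faithful symmetric monoidal functor to a $\C$-linear compact closed category with finite-dimensional hom spaces.
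\end{theorem}

\begin{proof}
By Propositions~\ref{prop:complete} and~\ref{prop:rank}, the function $g$ satisfies the hypotheses of Proposition~\ref{prop:reduction}.
\end{proof}

\begin{para}{Equations between diagrams.}
Let $U$ be a finite graphical species, whose operations are the \emph{unknowns}. A \emph{substitution} from $U$ to $F$ sends colours to colours, respecting the involutions, and sends operations, equivariantly, to $F$-diagrams with the corresponding ports. Up to the choice of diagrams allowed, these are the Kleisli morphisms of~\cite{JK,Kock}. A substitution induces a functor $\D(U)\to\D(F)$. An \emph{equation} is a parallel pair of morphisms in $\D(U)$, and a \emph{solution} is a substitution that makes them equal.
\end{para}

\begin{cor}\label{cor:compact}
Let $U$ and $F$ be finite graphical species, with $F$ semiregular. Every set of equations in $\D(U)$ has a finite subset with the same solutions in $\D(F)$.
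\end{cor}

\begin{proof}
There are finitely many maps on colours, so we may fix one. Let $\D(F)\to\A$ be a faithful linear model. The images in $\A$ of the diagrams substituted for the unknowns form a point of a finite-dimensional vector space. The image of a substituted $U$-diagram is a polynomial function of that point, since composition and tensor product are bilinear. By faithfulness, each equation is equivalent to the vanishing of certain polynomials at the point. By Hilbert's basis theorem, finitely many of the equations account for the ideal generated by all these polynomials.
\end{proof}

\begin{para}{Remarks.}
(1) For directed bivalent operations, connected open diagrams are words, and the corollary is the theorem of~\cite{AL,Guba}. Applied to two copies of $U$, it gives finite test sets: any set of $U$-diagrams has a finite subset such that two substitutions which agree on the colours and on this subset agree on the whole set.

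(2) Every endomorphism monoid of $\D(F)$ embeds in a finite-dimensional algebra, and so is a monoid of complex matrices.

(3) A vertex of a ribbon graph can be replaced by a directed cycle of trivalent vertices, and this is compatible with grafting. So the function $f$ of Proposition~\ref{prop:reduction} gives a complete multiplicative invariant of ribbon graphs, of arbitrary valence and genus, whose edge-connection matrices all have finite rank.
\end{para}

\section{Symmetries that fix a leg}

The construction below uses the ideas behind Frucht's theorem on automorphism groups of graphs and the parity gadgets of Cai, F\"urer and Immerman~\cite{CFI}.

\begin{theorem}\label{thm:converse}
Let $F$ be a finite graphical species that is not semiregular. By adjoining one colour and finitely many operations without symmetries, one obtains a species with no faithful linear model.
\end{theorem}

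\begin{proof}
Some operation has a symmetry $\sigma$ of prime order $p$ that fixes a leg. We adjoin a self-dual colour for all new edges, and a new operation for each new kind of vertex below.

First we build a \emph{branch}. This is a diagram whose ports are a \emph{stem} and $p$ \emph{twigs}, and whose automorphisms are exactly the cyclic rotations of the twigs. Start with the given operation, and attach its $\sigma$-fixed legs to a new vertex carrying the stem. Choose an ordered set $\Lambda$ of representatives for the other $\sigma$-orbits. Attach each $\sigma^i\Lambda$ to a new vertex carrying a twig, using the same operation for all $i$, and join these $p$ vertices in a directed cycle.

Next, let $\Gamma=\Z/p\wr\Z/p$. It acts on $p$ input bundles of $p$ ports each, and on one output bundle of $p$ ports. An element $(a_i)$ of the base group rotates the $i$th input bundle by $a_i$ and the output bundle by $\sum a_i$. The generator of the top group shifts the input bundles cyclically and rotates the output bundle by $1$.

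We construct a diagram $m$ with these ports, whose automorphism group is $\Gamma$ acting in this way. Begin with a Cayley graph of $\Gamma$ made of new vertices, each with one spare leg for each orbit of ports. For each orbit, choose subgroups
$$1=\Gamma_0\lhd\Gamma_1\lhd\dots\lhd\Gamma_l$$
with successive quotients of order $p$, where $\Gamma_l$ is the stabiliser of a port. Choose $\tau_i\in\Gamma_i\setminus\Gamma_{i-1}$. The spare legs serve as stems for the cosets of $\Gamma_0$. For each coset $\gamma\Gamma_i$ with $i\ge1$, add a branch whose twigs are grafted to the stems for the cosets $\gamma\tau_i^j\Gamma_{i-1}$, in the cyclic order given by $j\in\Z/p$. This cyclic order does not depend on the representative $\gamma$. The last stems are the ports. Each translation of the Cayley graph extends uniquely to $m$, and there are no other automorphisms.

For a diagram $x$ with one bundle of $p$ ports, let $x^+$ be its rotation by $1$, and call $x$ \emph{round} if $x^+\cong x$. Let $\ell_i$ be a new vertex with one bundle of ports and one further leg, which ends in a chain of $i$ beads and a cap. It is not round.

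Consider diagrams built from the $\ell_i$ by repeated grafting into the inputs of $m$. An isomorphism between two of them preserves the copy of $m$ that carries the ports, and so restricts to an element of $\Gamma$. It follows that $m(x_1,\dots,x_p)$ is round if and only if some $x_i$ is round, or all the $x_i$ are isomorphic up to rotation. Define
$$w_0(x)=x,\qquad w_j(x)=m\big(w_{j-1}(x),\,w_{j-1}(\ell_j),\dots,w_{j-1}(\ell_j)\big).$$
Counting beads shows that $w_{j-1}(\ell_i)$ and $w_{j-1}(\ell_j)$ are isomorphic up to rotation only for $i=j$. By induction, $w_j(\ell_i)$ is round exactly when $i\le j$.

The diagram $w_j(x)$ contains $x$ once. So in any linear model, $x\mapsto w_j(x)^+-w_j(x)$ defines a linear map on the hom space containing the images of the $\ell_i$. This map kills $\ell_1,\dots,\ell_j$. If the model is faithful, it does not kill $\ell_{j+1}$. The images of the $\ell_i$ would then be linearly independent, which is impossible in a finite-dimensional space.
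\end{proof}

\end{document}
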